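\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Positive Eigenvalues of the Robin Half-Space\\
and a Sharp Kato Bound in the Half-Plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Robin problem
\[
-\Delta u=Eu\quad\text{in }\R^n\times(0,\infty),
\qquad \partial_yu=\alpha(x)u\quad\text{on }\{y=0\},
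\]
can have a nonzero square-integrable solution with $E>0$ and $\alpha$ real.
The dimension and the energy are arbitrary, and $\alpha$ is smooth, as small
as we please, and $O(|x|^{-1/2})$. In the half-plane we find the exact
threshold. For every bounded measurable real coefficient, each positive
eigenvalue satisfies
\[
E^{1/4}\le\frac{\Gamma(3/4)}{\Gamma(5/4)}\,
\limsup_{|x|\to\infty}|x|^{1/2}\alpha_-(x),
\]
and the constant cannot be lowered. The bound comes from the Mellin symbol of
a half-derivative on the Hardy space. The examples come from moving the normal
derivative of a quasimode away from its zeros without changing its low
frequencies. The same construction embeds any positive energy by an
$O(|x|^{-1})$ perturbation of a negative constant coefficient.
\end{abstract}

\section{Introduction}

A classical question in spectral theory is how large a potential must be at
infinity to trap a wave of positive energy. Von Neumann and Wigner \cite{NW}
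found an example of size $|x|^{-1}$. Kato \cite{Kato} proved that $-\Delta+V$
has no eigenvalue above $A^2$, where $A=\limsup|x||V(x)|$. Atkinson and Everitt
\cite{AE} showed that the optimal bound on the half-line is $4A^2/\pi^2$. The
corresponding question in Lebesgue spaces was answered by Ionescu and Jerison
\cite{IJ} and by Koch and Tataru \cite{KT}.

We study this question when the interaction is confined to a flat boundary.
For $\alpha\in L^\infty(\R^n;\R)$, let $-\Delta_\alpha$ be the self-adjoint
operator on $\R^{n+1}_+=\R^n\times(0,\infty)$ with quadratic form
\[
\int_{\R^{n+1}_+}|\nabla u|^2\,dx\,dy+\int_{\R^n}\alpha(x)|u(x,0)|^2\,dx,
\qquad u\in H^1(\R^{n+1}_+).
\]
Weyl sequences far from the boundary show that its essential spectrum contains
$[0,\infty)$. A positive eigenvalue therefore describes a wave held by a
lossless plane, although nothing above the plane stops it from radiating.

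The known results exclude such waves under structural assumptions. Cossetti
and Krej\v ci\v r\'ik \cite{CK} use sign and repulsivity conditions. For
periodic coefficients the spectrum is absolutely continuous
\cite{FS,Frank}. Local perturbations of open waveguides are treated in
\cite{Hazard}, and surface potentials on a lattice in \cite{JL}. These works
leave open whether a bounded real Robin coefficient can produce a positive
eigenvalue at all, and what takes the place of Kato's bound. We know of no
earlier answer to either question. We answer the first in every dimension, and
the second, with the optimal constant, in the half-plane.

At energy $E=1$, the trace $f$ of an eigenfunction satisfies
\[
\sqrt{-\Delta-1}\,f+\alpha f=0,\qquad \widehat f=0\ \text{ on the unit ball}.
\]
The spectral gap is a condition of infinite codimension. It forces a real $f$
to oscillate, so that the quotient $\sqrt{-\Delta-1}\,f/f$ is in general
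singular. On a lattice the trace need not have zeros, and embedded eigenvalues
are much easier to obtain; to our knowledge, lattice examples go back to
Molchanov and Vainberg. The square-root behaviour of the symbol at the edge of
the gap leads to the critical rate $|x|^{-1/2}$.

The proofs rest on two mechanisms. For the bound, we write $f$ as a carrier wave
times an envelope in the Hardy space. On that space the boundary operator
reduces to a half-derivative, whose weighted quadratic forms are diagonalized
by the Mellin transform. Their lower bounds are values of
\[
\gamma(z)=\frac{\Gamma(z+\frac12)}{\Gamma(z)},
\]
and square integrability in the half-plane selects $z=3/4$. If the coefficient
is below this value, the envelope decays faster than every power. An
inequality with large polynomial weights then shows that it vanishes.

For the examples, we start from a quasimode whose spectrum is concentrated just
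outside the unit sphere. We replace its normal derivative by a function with
the same low frequencies, supported where the quasimode is large. The resulting
change of the trace is small, so the quotient becomes smooth.

Several ingredients have predecessors. Proving rapid decay first and then
excluding it is the scheme of \cite{FHHH}. Sharp constants were obtained by
Mellin diagonalization by Herbst \cite{Herbst}. Gudaimat \cite{Gud} absorbs a
measurable Robin term through a bound for a boundary multiplier on vertical
lines, at zero energy. Constructing the eigenfunction first and dividing by it
goes back to \cite{NW}, and was carried out for nonlocal operators in
\cite{LS,Cuenin}, where no spectral gap is imposed. Our relocation lemma is a
dual form of the iterative methods of irregular sampling \cite{FG}.

\section{Main results and scaling reduction}

Put $\alpha_-=\max(-\alpha,0)$ and
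\[
\cA(\alpha)=\limsup_{|x|\to\infty}|x|^{1/2}\alpha_-(x),
\qquad
\gamma_*=\gamma(3/4)=\frac{\Gamma(5/4)}{\Gamma(3/4)}=0.7396\ldots,
\]
where the upper limit is taken in the essential sense.

\begin{theorem}[Positive eigenvalues at the critical rate]\label{thm:exist}
Let $n\ge1$, $E>0$ and $A>\gamma_*E^{1/4}$. There is $C>0$ such that, for every
sufficiently small $\varepsilon>0$, one can find $\alpha\in C^\infty(\R^n;\R)$
with
\[
|\alpha(x)|\le C(\varepsilon^{-1}+|x|)^{-1/2},\qquad \cA(\alpha)\le A,
\]
for which $E$ is an eigenvalue of $-\Delta_\alpha$.
\end{theorem}

\begin{theorem}[Sharp Kato bound]\label{thm:bound}
Let $n=1$ and $\alpha\in L^\infty(\R;\R)$. Every eigenvalue $E>0$ of
$-\Delta_\alpha$ satisfies
\[
\gamma_*E^{1/4}\le\cA(\alpha).
\]
\end{theorem}

Theorem~\ref{thm:bound} requires no regularity of $\alpha$ and no decay of its
positive part. By Theorem~\ref{thm:exist}, its constant is optimal.

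\begin{theorem}[Attractive background]\label{thm:background}
Let $n\ge1$ and $E,\beta>0$. There is $C>0$ such that, for every sufficiently
small $\varepsilon>0$, one can find $\alpha\in C^\infty(\R^n;\R)$ with
\[
|\alpha(x)+\beta|\le C(\varepsilon^{-1}+|x|)^{-1}
\]
for which $E$ is an eigenvalue of $-\Delta_\alpha$.
\end{theorem}

\begin{remark}[Delta interactions]
The operator $-\Delta+2\alpha(x)\delta(y)$ on $\R^{n+1}$ acts as
$-\Delta_\alpha$ on functions even in $y$, and as the Dirichlet Laplacian on
odd functions. The latter has no eigenvalues, so the three theorems also hold
for this operator.
\end{remark}

If $u$ is an eigenfunction for $(\alpha,E)$, then $u(\lambda\,\cdot)$ is an
eigenfunction for $(\lambda\alpha(\lambda\,\cdot),\lambda^2E)$. This dilation
multiplies $\cA$ by $\lambda^{1/2}$. We may therefore assume from now on that
$E=1$.

We write $\jb x=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. The Fourier transform is
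unitary, and $\|\cdot\|$ is the $L^2$ norm.

\section{Boundary reduction and the envelope}

Set $p(\xi)=(|\xi|^2-1)^{1/2}$ for $|\xi|\ge1$, and $P=p(D)$.

\begin{proposition}[Exact boundary reduction]\label{prop:reduction}
The number $1$ is an eigenvalue of $-\Delta_\alpha$ if and only if there is a
real function $f\in H^1(\R^n)\setminus\{0\}$ such that
\begin{equation}\label{eq:boundary}
\widehat f=0\ \text{ a.e.\ on }\{|\xi|<1\},\qquad
\int_{|\xi|>1}\frac{|\widehat f|^2}{p}\,d\xi<\infty,\qquad
Pf+\alpha f=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be an eigenfunction, which we may take real, and let $f$ be its trace.
For almost every $\xi$, the partial Fourier transform $\widehat u(\xi,\cdot)$
lies in $H^1(0,\infty)$ and solves $\widehat u''=(|\xi|^2-1)\widehat u$. It
therefore vanishes for $|\xi|<1$ and equals $e^{-yp}\widehat f$ for $|\xi|>1$.
Hence $\|u\|^2=\int|\widehat f|^2/(2p)$. The weak boundary condition becomes
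$Pf=-\alpha f\in L^2$, which gives $f\in H^1$. Conversely, if $f$ satisfies
\eqref{eq:boundary}, then $u=e^{-yP}f$ lies in $H^1(\R^{n+1}_+)$ and solves the
weak eigenvalue equation.
\end{proof}

Until the end of Section~\ref{sec:large}, we take $n=1$ and fix $f$ as in
Proposition~\ref{prop:reduction}. Let
\[
\HH=\{v\in L^2(\R):\supp\widehat v\subset[0,\infty)\},\qquad
\XX=\HH\cap H^{3/4}(\R).
\]
Every $v\in\XX$ has $\widehat v\in L^1$. It thus extends to a bounded
continuous function on the closed upper half-plane, holomorphic inside, and
$|v(x+iy)|\le y^{-1/2}\|v\|$. Note also that $\int vw\,dx=0$ for $v,w\in\HH$.

Define the envelope $g\in\HH$ by $\widehat g(\xi)=\widehat f(1+\xi)$ for
$\xi>0$. Then
\begin{equation}\label{eq:envelope}
f=2\re(e^{ix}g),\qquad Pf=2\re\bigl(e^{ix}q(D)g\bigr),\qquad
q(\xi)=\sqrt{\xi(\xi+2)}.
\end{equation}
Put $h=(1+D/2)^{1/4}g$ and $\Lambda=(2D)^{1/2}$. By \eqref{eq:boundary},
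\begin{equation}\label{eq:hfinite}
h\in\XX,\qquad \int_0^\infty\xi^{-1/2}|\widehat h|^2\,d\xi<\infty.
\end{equation}

\begin{lemma}[Envelope equation]\label{lem:envelope}
Let $c\in C^\infty(\R;\R)$ equal $(1+\xi/2)^{-1/4}$ for $\xi\ge0$ and vanish
for $\xi\le-1$. Set $Jv=2\re(e^{ix}c(D)v)$. Then
\begin{equation}\label{eq:h}
f=Jh,\qquad \Lambda h=-c(D)\bigl(e^{-ix}\alpha Jh\bigr),
\end{equation}
and $\|Jv\|\le\sqrt2\,\|c\|_\infty\|v\|$ for all $v\in L^2(\R)$.
\end{lemma}

\begin{proof}
We have $c(D)h=g$ and $\Lambda h=c(D)q(D)g$. The function
$e^{-ix}Pf-q(D)g$ has spectrum in $(-\infty,-2]$, so $c(D)$ annihilates it.
This proves \eqref{eq:h}. Since $e^{ix}c(D)v\in\HH$, we have
$\|Jv\|^2=2\|c(D)v\|^2$.
\end{proof}

\section{The Mellin symbol and the critical weighted inequality}

For $b\ge3/4$, write
\[
\|v\|_b^2=\int_\R|x|^{2b-1}|v|^2\,dx,\qquad
Q_b(v)=\re\int_\R|x|^{2b-1/2}\,\overline v\,\Lambda v\,dx.
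\]
On the Hardy space, $\Lambda$ is a multiple of each of the two one-sided
Marchaud derivatives. At every point we use the one directed away from the
origin.

\begin{lemma}[Outward formula]\label{lem:outward}
Let $v\in\XX$. For almost every $x$ with $\pm x>0$,
\begin{equation}\label{eq:outward}
\Lambda v(x)=\frac{1\pm i}{2\sqrt{\pi|x|}}
\int_0^\infty\frac{v(x)-v((1+s)x)}{s^{3/2}}\,ds.
\end{equation}
The right-hand side remains in $L^2(\R)$ if the integrand is replaced by its
absolute value.
\end{lemma}

\begin{proof}
For $\xi\ge0$ and either sign,
\[
\sqrt{2\xi}=\frac{1\pm i}{2\sqrt\pi}\int_0^\infty
\frac{1-e^{\pm it\xi}}{t^{3/2}}\,dt.
\]
Since $\|v-v(\cdot\pm t)\|\le C\min(1,t^{3/4})$, the corresponding integral for
$\Lambda v$ converges absolutely in $L^2$. Substitute $t=s|x|$.
\end{proof}

\begin{lemma}[The symbol]\label{lem:symbol}
For $b\ge3/4$ and $t\in\R$, the function
\[
\sigma_b(t)=\re\gamma(b+it)+\tanh(\pi t)\im\gamma(b+it)
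\]
satisfies $\sigma_b(t)\ge\gamma_*$. Moreover, $\sigma_b(t)\to\infty$ as
$|t|\to\infty$.
\end{lemma}

\begin{proof}
Integration by parts and the beta integral give
\begin{equation}\label{eq:gamma}
\gamma(z)=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-(1+s)^{-z}}{s^{3/2}}\,ds,
\qquad \re z>0.
\end{equation}
Hence $\re\gamma(b+it)\ge\gamma(b)\ge\gamma_*$. By the Weierstrass product,
\[
\arg\gamma(z)=\sum_{j\ge0}\bigl(\arg(z+j)-\arg(z+j+\tfrac12)\bigr).
\]
For $\im z>0$ this is an alternating series with decreasing terms, so its sum
lies in $(0,\pi/2)$. Together with $\gamma(\bar z)=\overline{\gamma(z)}$, this
shows that the second term of $\sigma_b$ is nonnegative. The last assertion
follows from Stirling's formula, $\gamma(z)\sim z^{1/2}$.
\end{proof}

\begin{theorem}[Critical weighted inequality]\label{thm:mellin}
Let $b\ge3/4$ and $v\in\XX$, and assume that $\|v\|_{b+1/2}$ and
$\|\Lambda v\|_{b+1/2}$ are finite. The function
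\[
\Phi(z)=\int_0^\infty y^{z-1}v(iy)\,dy,\qquad 0<\re z<\tfrac12,
\]
extends holomorphically to $0<\re z<b+\frac12$, and
\begin{align}
\|v\|_b^2&=\frac1\pi\int_\R\cosh(\pi t)\,|\Phi(b+it)|^2\,dt,
\label{eq:norm}\\
Q_b(v)&=\frac1\pi\int_\R\sigma_b(t)\cosh(\pi t)\,|\Phi(b+it)|^2\,dt.
\label{eq:form}
\end{align}
In particular, $Q_b(v)\ge\gamma_*\|v\|_b^2$.
\end{theorem}

\begin{proof}
The transforms $M_\pm(z)=\int_0^\infty r^{z-1}v(\pm r)\,dr$ converge absolutely
for $0<\re z<b+\frac12$. For $\re z<\frac12$, rotate the contours to the
imaginary axis. The arcs of radius $R$ contribute $O(R^{\re z-1/2})$, because
$|v(x+iy)|\le Cy^{-1/2}$. Thus
\[
M_\pm(z)=e^{\pm i\pi z/2}\Phi(z).
\]
This continues $\Phi$ and gives
$|M_\pm(b+it)|^2=e^{\mp\pi t}|\Phi(b+it)|^2$. The Mellin--Plancherel theorem
yields \eqref{eq:norm}.

We claim that, on $\re z=b$, the Mellin transform of $r^{1/2}\Lambda v(\pm r)$
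is $(1\pm i)\gamma(z)M_\pm(z)$. If the integrals in \eqref{eq:outward} and
\eqref{eq:gamma} are restricted to $s>s_0>0$, this follows from the dilation
rule. As $s_0\to0$, the truncated multipliers converge pointwise and are
$O(\jb t)$ uniformly. The truncated functions converge in
$L^2_{\rm loc}(0,\infty)$ by Lemma~\ref{lem:outward}. The identity therefore
passes to the limit in distributions in the variable $\log r$, which proves the
claim.

Since $\|\Lambda v\|_{b+1/2}<\infty$, Parseval's identity applies:
\[
Q_b(v)=\frac1{2\pi}\int_\R\sum_\pm e^{\mp\pi t}
\bigl(\re\gamma\mp\im\gamma\bigr)(b+it)\,|\Phi(b+it)|^2\,dt.
\]
This is \eqref{eq:form}. The last assertion follows from
Lemma~\ref{lem:symbol}.
\end{proof}

The weights must be truncated without leaving the Hardy space. For $R\ge1$, put
\[
\chi_R(x)=(1-ix/R)^{-1}.
\]
For $0\le\eta\le1$, the function $\chi_R^\eta$ is holomorphic and bounded by one
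in the upper half-plane. On $\R$ its logarithmic derivative is at most
$\eta/\jb x$ in modulus. Multiplication by $\chi_R^\eta$ therefore preserves
$\XX$.

\begin{lemma}[Holomorphic cutoffs]\label{lem:commutator}
There is an absolute constant $C_0$ such that, for $v\in\XX$, $b\ge3/4$ and
$0<\eta\le1$,
\begin{equation}\label{eq:commutator}
\bigl\|[\Lambda,\chi_R^\eta]v\bigr\|_{b+1/2}
\le C_0\eta\,\|\chi_R^\eta v\|_b.
\end{equation}
If $\|v\|_b<\infty$, then $\|[\Lambda,\chi_R]v\|_{b+1/2}\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_R^\eta$. By \eqref{eq:outward},
\[
|x|^{1/2}\bigl|[\Lambda,\chi]v(x)\bigr|\le\frac1{\sqrt{2\pi}}\int_0^\infty
|\chi(x)-\chi((1+s)x)|\,|v((1+s)x)|\,\frac{ds}{s^{3/2}}.
\]
The bound on the logarithmic derivative gives
\[
\left|\frac{\chi(x)}{\chi((1+s)x)}-1\right|\le(1+s)^\eta-1\le\eta s.
\]
Dilation by $1+s$ multiplies $\|\cdot\|_b$ by $(1+s)^{-b}$. Minkowski's
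inequality now proves \eqref{eq:commutator}, with
$C_0=(2\pi)^{-1/2}\int_0^\infty s^{-1/2}(1+s)^{-3/4}\,ds$. Finally,
$|\chi_R(x)-\chi_R((1+s)x)|$ is at most $\min(2,s)$ and tends to zero
pointwise. The second assertion follows by dominated convergence.
\end{proof}

\section{Absorption of the Robin term and polynomial decay}

\begin{lemma}[One-sided Robin bound]\label{lem:robin}
Let $\cA(\alpha)<A'<\infty$ and $b\ge3/4$. Let $\chi=\chi_R^\eta\chi_S$, with
$R,S\ge1$ and $0\le\eta\le1$. If $\|\chi h\|_{b+1/2}<\infty$, then
$\|\chi\Lambda h\|_{b+1/2}<\infty$ and
\begin{equation}\label{eq:robin}
\re\int_\R|x|^{2b-1/2}|\chi|^2\,\overline h\,\Lambda h\,dx
\le A'\|\chi h\|_b^2+C\|h\|^2,
\end{equation}
where $C$ does not depend on $R$, $S$ or $\eta$.
\end{lemma}

\begin{proof}
Choose $\cA(\alpha)<A_1<A_2<A'$. In Lemma~\ref{lem:envelope}, cut $c$ off close
enough to $\xi=0$ that $A_1\|c\|_\infty^2<A_2$. The weights $\jb x^s|\chi|$
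satisfy the hypothesis of Lemma~\ref{lem:kernel}, uniformly in $R,S,\eta$.
Hence \eqref{eq:h} gives
\begin{equation}\label{eq:Lh}
\|\jb x^s\chi\Lambda h\|\le C_s\|\jb x^s\chi h\|,\qquad s\in\R.
\end{equation}
This proves the first assertion.

Put $\omega=\jb x^{b-1/4}|\chi|$ and $w=\omega h\in L^2$. By \eqref{eq:h} and
Fubini's theorem,
\[
\re\int\omega^2\,\overline h\,\Lambda h
=-\frac12\int\alpha\,\bigl(\omega^{-1}J\omega w\bigr)
\bigl(\omega J\omega^{-1}w\bigr).
\]
By Lemma~\ref{lem:kernel}, the operators $\omega^{\pm1}J\omega^{\mp1}-J$ gain
one power of $\jb x$. Since $\alpha$ is bounded, the right-hand side is at most
\[
\frac12\int\alpha_-|Jw|^2+C\|\jb x^{-1/2}w\|^2.
\]
We have $\alpha_-\le A_1\jb x^{-1/2}+C\jb x^{-1}$. Lemmas~\ref{lem:envelope}
and~\ref{lem:kernel} also give
\[
\|\jb x^{-1/4}Jw\|\le\sqrt2\,\|c\|_\infty\|\jb x^{-1/4}w\|
+C\|\jb x^{-5/4}w\|.
\]
It follows that
\[
\re\int\omega^2\,\overline h\,\Lambda h
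\le A_2\|\jb x^{-1/4}w\|^2+C\|\jb x^{-1/2}w\|^2.
\]
On the left we may replace $\omega^2$ by $|x|^{2b-1/2}|\chi|^2$. Indeed, the two
weights differ by $O(\jb x^{-2}\omega^2)$, so by \eqref{eq:Lh} the error is
$O(\|\jb x^{-1}w\|^2)$. To finish, use $|\chi|\le1$ and
\[
A_2\jb x^{2b-1}+C\jb x^{2b-3/2}\le A'|x|^{2b-1}+C'.\qedhere
\]
\end{proof}

The next step uses square integrability in the half-plane to reach the line
$b=3/4$. It needs no smallness.

\begin{proposition}[Decay at the critical weight]\label{prop:start}
If $\cA(\alpha)<\infty$, then $\|h\|_{3/4}<\infty$.
\end{proposition}

\begin{proof}
Let $v=\chi_Sh$, so that $\|v\|_{5/4}<\infty$. Apply Lemma~\ref{lem:robin} with
$\eta=0$, and \eqref{eq:commutator} to the cutoff $\chi_S$. We obtain
$\|\Lambda v\|_{5/4}<\infty$ and
\[
Q_{3/4}(v)\le C_1\|v\|_{3/4}^2+C\|h\|^2,
\]
uniformly in $S$. Choose $T$ such that $\sigma_{3/4}(t)\ge C_1+1$ for
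$|t|\ge T$. By \eqref{eq:norm} and \eqref{eq:form},
\[
\|v\|_{3/4}^2\le C\|h\|^2
+\frac{(C_1+1)\cosh(\pi T)}{\pi}\int_\R|\Phi(\tfrac34+it)|^2\,dt.
\]
Since $v(iy)=O(y^{-3/2})$, the integral defining $\Phi$ converges for
$0<\re z<3/2$. Plancherel's theorem and $|v(iy)|\le|h(iy)|$ bound the last
integral by $2\pi\int_0^\infty y^{1/2}|h(iy)|^2dy$. Now
\[
h(iy)=\frac1{\sqrt{2\pi}\,y}\int_0^\infty e^{-s}\,\widehat h(s/y)\,ds,
\]
so Minkowski's inequality gives
\[
2\pi\int_0^\infty y^{1/2}|h(iy)|^2\,dy
\le\Gamma(3/4)^2\int_0^\infty\xi^{-1/2}|\widehat h|^2\,d\xi.
\]
This is finite by \eqref{eq:hfinite}. Let $S\to\infty$.
\end{proof}

\begin{proposition}[Decay of every order]\label{prop:decay}
If $\cA(\alpha)<\gamma_*$, then $\|h\|_b<\infty$ for all $b\ge3/4$.
\end{proposition}

\begin{proof}
Fix $A'>\cA(\alpha)$ and $\eta\in(0,1]$ with $A'+C_0\eta<\gamma_*$. By
Proposition~\ref{prop:start}, it suffices to pass from
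$\|h\|_{b-\eta}<\infty$, where $b-\eta\ge3/4$, to $\|h\|_b<\infty$.

Put $v_R=\chi_R^\eta h$ and $v=\chi_Sv_R$. Then $\|v_R\|_b$ and
$\|v\|_{b+1/2}$ are finite, and
\[
\Lambda v=\chi_S\chi_R^\eta\Lambda h+\chi_S[\Lambda,\chi_R^\eta]h
+[\Lambda,\chi_S]v_R.
\]
By Lemmas~\ref{lem:commutator} and~\ref{lem:robin}, each term has finite norm
$\|\cdot\|_{b+1/2}$. The same lemmas and Theorem~\ref{thm:mellin} give
\[
\gamma_*\|v\|_b^2\le Q_b(v)
\le A'\|v\|_b^2+C\|h\|^2+\|v\|_b\bigl(C_0\eta\|v_R\|_b+o(1)\bigr)
\]
as $S\to\infty$ with $R$ fixed. In the limit,
\[
(\gamma_*-A'-C_0\eta)\|v_R\|_b^2\le C\|h\|^2.
\]
The constant does not depend on $R$, and we let $R\to\infty$.
\end{proof}

\section{Large weights and the sharp bound}\label{sec:large}

The constants above are not uniform in $b$. To exclude rapid decay we return to
the exact symbol $q$ and use polynomial weights.

\begin{lemma}[Polynomial-weight estimate]\label{lem:large}
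Let $g\in\HH$ satisfy $x^Ng,\ x^NDg\in L^2$ for all integers $N\ge0$. Then, for
every integer $N\ge1$,
\begin{equation}\label{eq:large}
\re\int_\R x^{2N}\,\overline g\,q(D)g\,dx\ge
\frac2{9\pi}\int_\R x^{2N}\min\Bigl(1,\frac N{|x|}\Bigr)^{1/2}|g|^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
If $v$ satisfies the same hypotheses as $g$, then $x^Nv\in\HH$. Hence
\begin{equation}\label{eq:accretive}
\re\int x^{2N}\,\overline v\,Dv=\re\int\overline{x^Nv}\;D(x^Nv)\ge0.
\end{equation}
For $t>0$, take $v=(D+t)^{-1}g$. Since $g=Dv+tv$, \eqref{eq:accretive} implies
\[
\re\int x^{2N}\,\overline g\,Dv\ge\|x^NDv\|^2.
\]
Hardy's inequality gives $\|x^{N-1}v\|\le\frac2{2N-1}\|x^NDv\|$, and therefore
\[
\|\mathbf 1_{\{|x|\le N/t\}}x^Ng\|\le\|x^NDv\|+N\|x^{N-1}v\|\le3\|x^NDv\|.
\]
Combining the two estimates,
\[
\re\int x^{2N}\,\overline g\;D(D+t)^{-1}g
\ge\frac19\int_{|x|\le N/t}x^{2N}|g|^2.
\]
Now insert the representation
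\[
q(\xi)=\xi+\frac1\pi\int_0^2\frac{\xi}{\xi+t}\sqrt{\frac{2-t}{t}}\,dt,
\qquad\xi\ge0.
\]
Fubini's theorem applies on the Fourier side, because $q\widehat g$ and
$x^{2N}g$ are in $L^2$. All contributions are nonnegative. Keeping only
$0<t<1$, where the density is at least $t^{-1/2}$, gives \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose that $1$ is an eigenvalue and that $\cA(\alpha)<\gamma_*$. By
Proposition~\ref{prop:decay} and Lemma~\ref{lem:kernel}, the functions $f=Jh$
and $Pf=-\alpha f$ remain in $L^2$ after multiplication by any polynomial.
Cutting off inside the spectral gap, we see that $\widehat g$ and
$q\widehat g$ lie in every Sobolev space. So does $\xi\widehat g$, since
$\xi/q$ and its derivatives are bounded on $[1,\infty)$. Thus
Lemma~\ref{lem:large} applies.

Multiply the equation by $x^{2N}f$ and use \eqref{eq:envelope}. The cross terms
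vanish, because $e^{2ix}x^{2N}g$ and $q(D)g$ both belong to $\HH$. Hence
\[
2\re\int x^{2N}\,\overline g\,q(D)g=-\int x^{2N}\alpha f^2
\le4\int x^{2N}\alpha_-|g|^2.
\]
Choose $B>0$ with $\alpha_-\le B|x|^{-1/2}$, and put $R_0=(18\pi B)^2$. If
$N\ge R_0$ and $|x|\ge R_0$, then $\min(1,N/|x|)\ge R_0/|x|$. Consequently
\eqref{eq:large} yields
\[
B\int_{|x|>R_0}|x|^{2N-1/2}|g|^2\,dx\le\|\alpha\|_\infty R_0^{2N}\|g\|^2.
\]
Letting $N\to\infty$ shows that $g=0$ for $|x|>R_0$. Then $\widehat g$ is
entire and vanishes on a half-line. So $g=0$ and $f=0$, a contradiction.
\end{proof}

\section{Relocation of boundary sources}

We turn to the examples, and allow any $n\ge1$. A continuous weight $m>0$ is
called \emph{$M$-moderate} if $m(x)\le M\jb{x-x'}^Mm(x')$ for all $x,x'$. The
notation $e=o(m)$ refers to $|x|\to\infty$.

\begin{lemma}[Relocation with prescribed low frequencies]\label{lem:relocate}
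Let $M,L,K,\rho>0$, and let $m$ be $M$-moderate. Suppose that every closed ball
of radius $L$ meets the set $\Sigma\subset\R^n$. For every measurable real $e$
with $|e|\le m$, there is a smooth real function $F$, supported within distance
$\rho$ of $\Sigma$, such that
\[
\widehat F=\widehat e\ \text{ on }\{|\xi|<K\},\qquad
|\partial^\lambda F|\le C_\lambda m\ \text{ for every multi-index }\lambda.
\]
The constants depend only on $n,M,L,K,\rho,\lambda$. If $e=o(m)$, then
$F=o(m)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a real radial Schwartz function such that convolution with $\psi$
has a compactly supported multiplier, equal to one on $\{|\xi|\le K\}$. Tile
$\R^n$ by unit cubes $I_j$, and choose $x_j\in\Sigma$ within distance $L$ of
the centre of $I_j$. Let $\phi_\tau$ be a standard mollifier of radius
$\tau<\rho$. For an integer $\ell\ge1$, define
\[
Tv=\sum_j\sum_{|\lambda|<\ell}\frac1{\lambda!}
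\left(\int_{I_j}(x_j-x')^\lambda v(x')\,dx'\right)
\partial^\lambda\phi_\tau(\cdot-x_j),
\qquad Uv=\psi*(v-Tv).
\]
The sum is locally finite, and each $\partial^\lambda T$ is bounded on the
Banach space $Y=\{v:v/m\in L^\infty\}$. For $x'\in I_j$, the kernel of $U$ is
\[
U(x,x')=\psi(x-x')-\sum_{|\lambda|<\ell}\frac{(x_j-x')^\lambda}{\lambda!}
(\partial^\lambda\psi*\phi_\tau)(x-x_j).
\]
Since $\widehat\psi$ is smooth and compactly supported,
\[
|(w\cdot\nabla)^\ell\psi(x)|\le C^{\ell+1}\jb x^{-M-n-1}
\qquad\text{for }|w|\le L+\sqrt n,
\]
with $C$ independent of $\ell$. Taylor's formula therefore gives
\[
|U(x,x')|\le\Bigl(\frac{C^{\ell+1}}{\ell!}+C_\ell\tau\Bigr)
\jb{x-x'}^{-M-n-1}.
\]
Choose $\ell$ large and then $\tau$ small, so that $\|U\|_{Y\to Y}\le1/2$. Put
$v=(I-U)^{-1}e$ and $F=Tv$. Then
\[
e-F=(v-Tv)-\psi*(v-Tv),
\]
whose Fourier transform vanishes on $\{|\xi|<K\}$. Both $T$ and $U$ preserve
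the closed subspace of functions that are $o(m)$. This gives the last
assertion.
\end{proof}

\section{Quasimodes and their exact correction}

We treat both backgrounds together. Let $\beta\ge0$ and
$\kappa=(1+\beta^2)^{1/2}$. Put $\nu=1/2$ if $\beta=0$, and $\nu=1$ if
$\beta>0$. Then
\[
\sqrt{(\kappa+s)^2-1}-\beta=s^\nu d(s),\qquad s\ge0,
\]
where $d$ is smooth on $[0,\infty)$ and all its derivatives are polynomially
bounded. When $\beta=0$, we have $d(0)=\sqrt2$.

Let $j(r)=\sqrt{\pi/2}\;r^{1-n/2}J_{n/2-1}(r)$, which is a multiple of the
Fourier transform of surface measure on the unit sphere. The classical Hankel
expansion gives $j(r)=\re(e^{ir}k(r))$ for $r\ge1$, where
\[
k(r)=e^{-i\theta_0}r^{-(n-1)/2}\bigl(1+O(r^{-1})\bigr),\qquad
k^{(l)}(r)=O(r^{-(n-1)/2-l}),
\]
and $\theta_0=(n-1)\pi/4$. Fix $a>3/4$. For $0<\varepsilon\le1$, define
\[
f_0(x)=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}e^{-t}
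j\bigl((\kappa+\varepsilon t)|x|\bigr)\,dt,
\qquad F_0=(P-\beta)f_0.
\]
The transform $\widehat f_0$ vanishes for $|\xi|<\kappa$. For $|\xi|>\kappa$ it
is a nonzero multiple of
\[
|\xi|^{1-n}(|\xi|-\kappa)^{a-1}e^{-(|\xi|-\kappa)/\varepsilon}.
\]
Because $a>3/4$, the function $f_0$ satisfies the first two conditions in
\eqref{eq:boundary}. Both $f_0$ and $F_0$ belong to every Sobolev space. With
$r=|x|$, put
\[
m=\jb r^{-(n-1)/2}\jb{\varepsilon r}^{-a},\qquad
\mu=\varepsilon^\nu\jb{\varepsilon r}^{-\nu},\qquad
Z=\frac{e^{i(\kappa r-\theta_0)}}{(\kappa r)^{(n-1)/2}(1-i\varepsilon r)^{a}}.
\]
The weight $m\mu$ is square integrable, and is $M$-moderate with $M$
independent of $\varepsilon$.

\begin{lemma}[Uniform asymptotics]\label{lem:asymptotics}
Uniformly in $\varepsilon$, we have $|F_0|\le Cm\mu$ on $\R^n$ and, for
$r\ge1$,
\begin{align*}
f_0&=\re Z+O(m/r),\\
F_0&=d(0)\frac{\Gamma(a+\nu)}{\Gamma(a)}\,\varepsilon^\nu
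\re\bigl((1-i\varepsilon r)^{-\nu}Z\bigr)+O(m\mu/r).
\end{align*}
Moreover, there are $L,\rho,c_0>0$ independent of $\varepsilon$, and a set
$\Sigma$ meeting every closed ball of radius $L$, such that $|f_0|\ge c_0m$
within distance $\rho$ of $\Sigma$.
\end{lemma}

\begin{proof}
The function $F_0$ is given by the integral for $f_0$ with the extra factor
$(\varepsilon t)^\nu d(\varepsilon t)$. This proves the bound for $r\le1$. For
$r\ge1$, both functions reduce to integrals of the form
\[
\int_0^\infty t^{b-1}e^{-t(1-i\varepsilon r)}w_r(\varepsilon t)\,dt.
\]
For $f_0$ we take $b=a$ and $w_r(s)=r^{(n-1)/2}k((\kappa+s)r)$. For $F_0$ we
take $b=a+\nu$ and multiply $w_r$ by $d$. In both cases the derivatives of
$w_r$ are polynomially bounded, uniformly in $r$.

Write $w_r(s)=w_r(0)+s\widetilde w_r(s)$. The first term contributes
$w_r(0)\Gamma(b)(1-i\varepsilon r)^{-b}$. The second contributes
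$O(\varepsilon\jb{\varepsilon r}^{-b-1})$. For $\varepsilon r\le1$ this is
immediate. Otherwise, split the integral smoothly at $t=(\varepsilon r)^{-1}$
and integrate by parts more than $b+1$ times in the outer piece. Since
$\varepsilon\jb{\varepsilon r}^{-1}\le r^{-1}$, the expansions follow.

For $r\ge1$ we have $|Z|\asymp m$, and the argument of $Z$ has derivative in
$[\kappa,\kappa+a]$. The set $\Sigma=\{x:|x|\ge r_0,\ Z\in\R\}$ therefore has
the required properties if $r_0$ is large and $\rho$ is small.
\end{proof}

\begin{proposition}[From a quasimode to an eigenfunction]\label{prop:correct}
Let $C_1,c_1>0$, and let $\varepsilon$ be sufficiently small in terms of
$C_1,c_1,a,\beta,n$. Suppose that $F$ is real and smooth with bounded
derivatives, and that
\begin{equation}\label{eq:F}
|F|\le C_1m\mu,\qquad
\widehat F=\widehat F_0\ \text{ on }\{|\xi|<2\kappa\},\qquad
|f_0|\ge c_1m\ \text{ on }\supp F.
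\end{equation}
Then there is a smooth real function $f$ with $|f-f_0|\le Cm\mu$ and
$|f|\ge c_1m/2$ on $\supp F$, such that $1$ is an eigenvalue of
$-\Delta_\alpha$ for
\[
\alpha=-\beta-F/f.
\]
Here the quotient is defined to be zero outside $\supp F$. The coefficient is
smooth and $|\alpha+\beta|\le C\mu$, with $C$ independent of $\varepsilon$.
\end{proposition}

\begin{proof}
Let $\varrho$ be a smooth real radial symbol, equal to $(p-\beta)^{-1}$ for
$|\xi|\ge2\kappa$ and to zero for $|\xi|\le3\kappa/2$. Set
\[
f=f_0+\varrho(D)(F-F_0).
\]
Then $f$ is smooth, $f\in H^1$, and $(P-\beta)f=F$. Also
$\widehat f=\widehat f_0$ on $\{|\xi|<2\kappa\}$, so $f$ is nonzero and
satisfies the first two conditions in \eqref{eq:boundary}.

The symbol $\varrho$ has order $-1$. By Lemma~\ref{lem:kernel} and the
moderateness of $m\mu$,
\[
|f-f_0|\le Cm\mu\le C\varepsilon^\nu m.
\]
For small $\varepsilon$ it follows that $|f|\ge c_1m/2$ on $\supp F$. Hence
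$F/f$ is smooth and $O(\mu)$, and $Pf+\alpha f=0$ everywhere. Apply
Proposition~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:background}]
Take $a=1$. Apply Lemma~\ref{lem:relocate} to $e=F_0$, with the weight $Cm\mu$,
with $K=2\kappa$, and with $\Sigma$ from Lemma~\ref{lem:asymptotics}. The
resulting function satisfies \eqref{eq:F} with constants independent of
$\varepsilon$. Since $\nu=1$, Proposition~\ref{prop:correct} gives the theorem.
\end{proof}

\section{Coefficients approaching the critical constant}

For $\beta=0$, the preceding proof already gives a coefficient of size
$|x|^{-1/2}$. To approach $\gamma_*$, we must choose its leading profile.

\begin{lemma}[A one-sided periodic profile]\label{lem:profile}
For every $\delta>0$ there is a smooth $\pi$-periodic function
$\varphi\le1+\delta$, vanishing near the zeros of $\cos\theta$, such that
\[
\varphi(\theta)\cos\theta=\cos\theta-\sin\theta+\Psi(\theta),
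\]
where $\Psi$ contains only harmonics $e^{il\theta}$ with $|l|\ge3$.
\end{lemma}

\begin{proof}
The product $\varphi\cos\theta$ has only odd harmonics. It is thus enough to
find $\varphi\le1+\delta$ in $C_c^\infty(-\pi/2,\pi/2)$ with
\[
\frac2\pi\int\varphi\cos^2\theta\,d\theta=1,\qquad
\frac2\pi\int\varphi\cos\theta\sin\theta\,d\theta=-1.
\]
Choose a bump $\varphi_1\le0$, supported where $0<\cot\theta<\delta/2$, that
satisfies the second identity. Then
$\frac2\pi\int\varphi_1\cos^2\theta=-\delta'$ with $0<\delta'<\delta/2$. Add an
even bump $\varphi_0$ with $0\le\varphi_0\le1+\delta$ and
$\frac2\pi\int\varphi_0\cos^2\theta=1+\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\beta=0$, so that $\kappa=1$ and $\nu=1/2$. Choose $a>3/4$ and $\delta>0$
with $(1+\delta)\gamma(a)\le A$, and take $\varphi,\Psi$ from
Lemma~\ref{lem:profile}. Put $\theta=r-\theta_0+\pi a/2$. For fixed
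$\varepsilon$ and $r\to\infty$, we have $\mu\sim r^{-1/2}$, and
Lemma~\ref{lem:asymptotics} gives
\begin{equation}\label{eq:far}
f_0=m\bigl(\cos\theta+o(1)\bigr),\qquad
F_0=\gamma(a)\,m\mu\bigl(\cos\theta-\sin\theta+o(1)\bigr).
\end{equation}
Let $0\le\zeta\le1$ be a smooth radial cutoff, equal to zero for
$r\le R_\varepsilon$ and to one for $r\ge R_\varepsilon+1$. Define
\[
F_1=\gamma(a)\,\zeta m\mu\,\varphi(\theta)\cos\theta,\qquad
G=\gamma(a)\,\zeta m\mu\,\Psi(\theta).
\]
If $R_\varepsilon\ge1$ is large enough, then $|f_0|\ge c\,m$ on $\supp F_1$,
with $c>0$ depending only on $\varphi$.

Let $\psi$ be a real radial Schwartz kernel whose multiplier equals one for
$|\xi|\le2$ and zero for $|\xi|\ge5/2$. Set
\[
e=F_0-F_1+G-\psi*G.
\]
Then $\widehat e=\widehat F_0-\widehat F_1$ on $\{|\xi|<2\}$, and
$|e|\le Cm\mu$ uniformly in $\varepsilon$.

We claim that $e=o(m\mu)$. By \eqref{eq:far}, $F_0-F_1+G=o(m\mu)$. As
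$|x|\to\infty$,
\[
\frac{G(x-x')}{m(x)\mu(x)}
-\gamma(a)\,\Psi\Bigl(\theta(x)-x'\cdot\frac x{|x|}\Bigr)\longrightarrow0,
\]
locally uniformly in $x'$ and with a polynomial majorant in $x'$. The second
term has only frequencies of length at least $3$, so its integral against
$\psi(x')$ is zero. Dominated convergence gives $\psi*G=o(m\mu)$, which proves
the claim.

Apply Lemma~\ref{lem:relocate} to $e$, with the weight $Cm\mu$, with $K=2$, and
with $\Sigma$ from Lemma~\ref{lem:asymptotics}. This produces $F_2=o(m\mu)$. The
sum $F=F_1+F_2$ satisfies \eqref{eq:F} with constants independent of
$\varepsilon$. For small $\varepsilon$, Proposition~\ref{prop:correct} gives a
smooth coefficient $\alpha=-F/f$ with eigenvalue $1$ and $|\alpha|\le C\mu$.

On $\supp F$ we have both $|f|\ge c_1m/2$ and $f=m(\cos\theta+o(1))$. Hence, on
that set,
\[
\alpha=-\gamma(a)\,r^{-1/2}\varphi(\theta)+o(r^{-1/2}),
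\]
and $\alpha=0$ elsewhere. It follows that
$\cA(\alpha)\le(1+\delta)\gamma(a)\le A$.
\end{proof}

\begin{remark}[Origin of the constant]
The envelope $v=(1-ix)^{-a}$ satisfies
$\Lambda v=\sqrt2\,\gamma(a)(1-ix)^{-1/2}v$. The real part of this factor is
asymptotic to $\gamma(a)|x|^{-1/2}$, and it has to be supplied by $\alpha_-$.
The imaginary part is supplied by narrow positive bumps of $\alpha$ next to the
zeros of $f$, at an arbitrarily small cost in $\alpha_-$. The extension to the
half-plane is square integrable exactly when $a>3/4$.
\end{remark}

\section{Conclusion}

A flat boundary with a small, smooth, real Robin coefficient can trap a wave of
any prescribed positive energy, in every dimension. In the half-plane, the
infimum of $\cA(\alpha)$ over all bounded coefficients with eigenvalue $E$ is
exactly $\gamma_*E^{1/4}$. We have not decided whether this infimum is
attained. For $n\ge2$ the examples show that the infimum is at most
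$\gamma_*E^{1/4}$, but we have not proved the matching bound. We also make no
claim of optimality for the rate in Theorem~\ref{thm:background}.

\appendix
\section{Multipliers of negative order and slowly varying weights}

\begin{lemma}\label{lem:kernel}
Let $c\in C^\infty(\R^n)$ satisfy
$|\partial^\lambda c|\le C_\lambda\jb\xi^{-s_0-|\lambda|}$ for some $s_0>0$ and
all $\lambda$. Then $c(D)$ is convolution with a kernel $K$ such that
$\jb x^MK\in L^1$ for every $M$.

If in addition $n=1$ and $\omega\in C^1(\R)$ is positive with
$|\omega'|\le N\jb x^{-1}\omega$, then for every $s\in\R$,
\[
\|\omega c(D)v\|\le C\|\omega v\|,\qquad
\bigl\|\jb x^{s+1}\bigl(\omega c(D)\omega^{-1}-c(D)\bigr)v\bigr\|
\le C\|\jb x^sv\|,
\]
where $C$ depends only on $c$, $N$ and $s$.
\end{lemma}

\begin{proof}
A dyadic decomposition of $c$ gives $K=\sum_{j\ge0}K_j$, with
$|K_j(x)|\le C_M2^{j(n-s_0)}\jb{2^jx}^{-M}$ for every $M$. This proves the
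first assertion.

Integrating $\omega'/\omega$ gives
\[
\left|\frac{\omega(x)}{\omega(x')}-1\right|
\le C\jb x^{-1}\jb{x-x'}^{2N+1}.
\]
Indeed, for $|x-x'|\le\jb x/2$ the left-hand side is $O(|x-x'|/\jb x)$. In the
remaining case it is $O(\jb{x-x'}^{2N})$, and $\jb x\le2|x-x'|$. Both weighted
estimates now follow from Young's inequality and
$\jb x^s\le C\jb{x-x'}^{|s|}\jb{x'}^s$.
\end{proof}

\end{document}
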